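\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\Sin}{s_{\mathrm{in}}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title{Quasi-stationary distributions of the Crump--Young chemostat:\\ classification and domains of attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Crump--Young chemostat, a birth-and-death process counting bacteria is coupled to a differential equation for their substrate. Cloez and Fritsch proved that, conditioned on survival, it converges exponentially fast to a quasi-stationary distribution. They assumed an increasing growth rate, an inequality between the parameters, and exponential moments for the initial population.

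We prove exponential convergence for all parameters, without monotonicity, under an optimal fractional moment condition. We then show that the quasi-stationary distributions with bounded substrate form exactly a one-parameter family, and we give necessary and sufficient conditions for convergence to each of them. Under the hypotheses of Cloez and Fritsch, there is no other quasi-stationary distribution on the whole state space.

The proofs rest on an exact duality relation which does not involve the growth rate.
\end{abstract}

\tableofcontents

\section{Introduction}

Crump and O'Young \cite{CY79} described a small bacterial population in a chemostat by a piecewise deterministic Markov process $Z_t=(X_t,S_t)$ on $\NN\times\RR_+$. Here $X_t$ is the number of bacteria and $S_t$ is the substrate concentration. The process follows three rules:
\begin{itemize}
\item \textit{division}: each bacterium produces a new one at rate $\mu(S_t)$;
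\item \textit{washout}: each bacterium is removed at rate $D$;
\item \textit{substrate}: $S_t'=g_{X_t}(S_t)$, where $g_x(s):=D(\Sin-s)-k\,\mu(s)\,x$.
\end{itemize}
The constants $D,\Sin,k$ are positive, and $\mu$ is the specific growth rate. The generator is
\[
\LL f(x,s)=g_x(s)\,\partial_sf(x,s)+\mu(s)x\,[f(x+1,s)-f(x,s)]+Dx\,[f(x-1,s)-f(x,s)].
\]
The population dies out at the time $T:=\inf\{t\ge0: X_t=0\}$. One therefore studies the law of $Z_t$ given $T>t$. The fixed points of this conditioned evolution are the quasi-stationary distributions (QSD).

Collet, Mart\'inez, M\'el\'eard and San Mart\'in \cite{CMMS} proved, for increasing $\mu$, that $T$ is finite and that a QSD exists. Convergence was obtained by Cloez and Fritsch \cite[Theorem~2.2]{CF}, using the criteria of \cite{BCGM,CV20}. They assume that $\mu$ is increasing and that $\mu(\bar s_1)>D$, where $\bar s_1$ is the zero of $g_1$. They show that exactly one QSD on $\NN^*\times(0,\bar s_1)$ integrates a weight
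\[
W_{\rho,p}(x,s)=\rho^x+s^{-1}+(\bar s_1-s)^{-p},\qquad \rho>1,\ p>0\text{ small},
\]
and that it attracts exponentially fast the initial laws which integrate this weight. They also obtain convergence, with no stated rate, from each point of $\NN^*\times\RR_+$. This is the strongest result on the model that we know of.

Three questions remain. Are the conditions on $\mu$ needed? What are all the QSD? Which initial laws does each of them attract? The last two are the basic problems of the subject as formulated by Pakes \cite{Pa95}. They have been solved for a few explicit one-dimensional processes, notably subcritical branching processes \cite{RV68,Ma18} and certain branching processes in random environment \cite{Li26}; see also \cite{LS00} for the Ornstein--Uhlenbeck process. General criteria give convergence within a class defined by a Lyapunov function \cite{BCGM,CV20,Vi25}, or the existence of a continuum of QSD \cite{FVZ}, but not a complete list. We answer the three questions on the state space of \cite[Theorem~2.2]{CF}, and in fact on a larger class of laws. The answer to the third has the form found by Rubin and Vere-Jones \cite{RV68} for Galton--Watson processes.

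Our starting point is the following observation. Add to $X_t$ a Poisson variable of mean $S_t/k$. Whatever $\mu$ is, the sum has the one-dimensional marginals of an $M/M/\infty$ queue with arrival rate $D\Sin/k$ and service rate $D$ (Lemma~\ref{lem:dual}). This is in the spirit of the Poisson representation of chemical kinetics \cite{GC77}, but we have not found it for this model. It yields explicit Lyapunov functions, bounds on the extinction rate, and a formula to which Tauberian theory applies. We also use the fact, exploited in \cite{CF}, that the process hits single points. We combine it with the classical renewal approach to quasi-stationarity \cite{ANT80}.

\medskip
Section~\ref{sec:main} states the results. Section~\ref{sec:exp} proves exponential convergence, Section~\ref{sec:dom} determines the domains of attraction, and Section~\ref{sec:whole} treats QSD with unbounded substrate. Elementary properties of the process are gathered in Appendix~\ref{app:basic}, and the theorems we quote are recalled in Appendix~\ref{app:quoted}.

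\section{Main results}\label{sec:main}

The following assumption is in force throughout.

\begin{hypothesis}\label{hyp}
The function $\mu:\RR_+\to\RR_+$ is locally Lipschitz, $\mu(0)=0$, and $\mu(s)>0$ for $s>0$. It is nondecreasing on some neighbourhood of $0$.
\end{hypothesis}

This covers every growth rate of \cite{CF}, as well as Haldane's non-monotone law. The last sentence of the assumption is used only in Proposition~\ref{prop:entrance}, and is not needed for Theorem~\ref{th:exp}.

Let $\bar s_1\in(0,\Sin)$ be the \emph{smallest} zero of $g_1$. We set
\[
E:=\NN^*\times\RR_+,\qquad E_0:=\NN^*\times[0,\bar s_1],\qquad Y(x,s):=1+x+s .
\]
We write $z=(x,s)$ for a generic point, and $X,S$ for the coordinate functions. The killed semigroup is $M_tf(z):=\EE_z[f(Z_t)\1_{t<T}]$. For a probability measure $\xi$ on $E$, let
\[
\xi_t:=\PP_\xi(Z_t\in\cdot\mid T>t).
\]
A QSD \emph{of rate} $\theta$ is a probability measure $\nu$ on $E$ with $\nu M_t=e^{-\theta t}\nu$ for all $t\geq0$. The total variation norm is $\|\nu\|:=\sup_{\|f\|_\infty\le1}|\nu(f)|$.

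For $\alpha\in(0,1)$ and $y\in\RR$, define
\[
A_\alpha(y):=\frac1\alpha-\int_0^1\frac{e^{uy}-1}{u^{1+\alpha}}\,\dif u=\frac1\alpha-\sum_{n\ge1}\frac{y^n}{n!\,(n-\alpha)} .
\]
This is strictly decreasing in $y$. For $y>0$, it decreases strictly from $+\infty$ to $-\infty$ as $\alpha$ runs over $(0,1)$. Let $\alpha_*(y)$ be its zero. Keeping only the term $n=1$ shows that $\alpha_*(y)<1/(1+y)$.

\begin{theorem}\label{th:exp}
There exist a QSD $\pi$ carried by $\NN^*\times(0,\bar s_1)$, of rate $\lambda=aD$ with $0<a<1$, a continuous function $h:E\to(0,\infty)$, and constants $q_0\in(a,1)$ and $C>0$ with the following property. For all $q\in[a,q_0]$, all $t\ge0$ and every probability measure $\xi$ on $E$ with $\xi(Y^q)<\infty$,
\begin{align}
\|\xi M_t-e^{-\lambda t}\xi(h)\,\pi\|&\le C\,\xi(Y^q)\,e^{-qDt},\label{eq:main}\\
\|\xi_t-\pi\|&\le 2C\,\frac{\xi(Y^q)}{\xi(h)}\,e^{-(qD-\lambda)t}.\label{eq:maincond}
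\end{align}
Moreover $h\le CY^a$ on $E$, $h(x,s)\ge x^a/C$ when $s\le x+\Sin$, and
\begin{equation}\label{eq:lambda}
D\,\alpha_*\Big(\frac{\Sin}{k}\Big)<\lambda<D\,\alpha_*\Big(\frac{\mu(\bar s_1)}{D}\Big)<\frac{D^2}{D+\mu(\bar s_1)} .
\end{equation}
\end{theorem}

From now on $a=\lambda/D$. Recall that an eventually positive function $\ell$ is regularly varying of index $\beta$ if $\ell(cn)/\ell(n)\to c^\beta$ as $n\to\infty$, for all $c>0$. It is slowly varying if $\beta=0$.

\begin{theorem}\label{th:dom}
There is a family $(\pi_\theta)_{0<\theta\le\lambda}$ of QSD carried by $\NN^*\times(0,\bar s_1)$, where $\pi_\theta$ has rate $\theta$ and $\pi_\lambda=\pi$, such that the following holds. Let $\xi$ be a probability measure on $E$ with $\xi(S^a)<\infty$.
\begin{enumerate}
\item For $\theta<\lambda$, $\xi_t\to\pi_\theta$ weakly if and only if $n\mapsto\xi(X>n)$ is regularly varying of index $-\theta/D$. If $\mu\in\mathcal C^1$, the convergence then holds in total variation.
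\item $\xi_t\to\pi$ weakly if and only if $n\mapsto\xi\big((X\wedge n)^a\big)$ is slowly varying. The convergence then holds in total variation.
\item In all other cases, $\xi_t$ does not converge weakly to a probability measure on $E$.
\item Suppose $\xi(S^b)<\infty$ for some $b>a$. Then $\|\xi_t-\pi\|$ decays exponentially if and only if $\xi(X^q)<\infty$ for some $q>a$.
\end{enumerate}
In particular, the QSD $\nu$ with $\nu(S^a)<\infty$ are exactly the $\pi_\theta$, $0<\theta\le\lambda$.
\end{theorem}

The conditions on $S$ are automatic when the substrate is bounded, for instance on the invariant set $\{s\le\Sin\}$. Whether further QSD exist depends on the behaviour of $\mu$ at infinity.

\begin{theorem}\label{th:whole}
\begin{enumerate}
\item If $\liminf_{s\to\infty}\mu(s)>D$, the $\pi_\theta$ are the only QSD on $E$.
\item If $\mu$ is monotone on a half-line and $\lim_{s\to\infty}\mu(s)<D$, then for each $\theta\in(0,\lambda)$ there is a QSD $\nu\ne\pi_\theta$ of rate $\theta$ such that $\nu(S^b)<\infty$ for all $b<\theta/D$.
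\end{enumerate}
\end{theorem}

The first item applies under the hypotheses of \cite{CF}. The second shows that the exponent $a$ in the condition $\nu(S^a)<\infty$ cannot be lowered in general.

\begin{remark}
Theorem~\ref{th:exp} implies the convergence estimates of \cite[Theorem~2.2]{CF}. Indeed, on $\NN^*\times(0,\bar s_1)$ the function $h$ is bounded below, $Y^q\le CX\le C'W_{\rho,p}$, and $\xi(X)\le\xi(X^2)/\xi(X)\le C\xi(W_{\rho,p})/\xi(X)$. No weight is needed near $s=0$ or $s=\bar s_1$, and \eqref{eq:lambda} sharpens their bound $0<\lambda\le D$. Theorem~\ref{th:dom} shows that uniqueness fails without a moment condition on $X$.
\end{remark}

\begin{remark}
We leave open three points, all about laws with $\xi(S^a)=\infty$. We do not describe their long-time behaviour in general, we do not list the additional QSD of Theorem~\ref{th:whole}(2), and we do not decide whether such QSD exist when $\mu$ satisfies neither hypothesis of that theorem, for instance when $\mu(s)\to D$.
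\end{remark}

\section{Proof of Theorem~\ref{th:exp}}\label{sec:exp}

Below, $c$ and $C$ are positive constants whose values may change. We set
\[
m(s):=\frac{\Sin-s}{k},\qquad m_0:=\frac{\Sin}k,\qquad m_1:=m(\bar s_1)=\frac{\mu(\bar s_1)}D,\qquad a_1:=\alpha_*(m_1),
\]
and, for $u\in[0,1]$, with the convention $0^0=1$,
\[
F_u(x,s):=(1-u)^x\,e^{u\,m(s)} .
\]
We fix a point $o:=(1,s_*)$ with $0<s_*<\bar s_1$, and let
\[
\tau:=\inf\{t>0:Z_t=o\},\qquad \sigma:=T\wedge\inf\{t\ge0:S_t\le\bar s_1\}.
\]
The theorem will follow from three properties.

\begin{enumerate}
\item \textit{Survival formula.} For all $z\in E$ and $t\geq0$,
\begin{equation}\label{SF}\tag{SF}
\PP_z(T>t)=1-F_{e^{-Dt}}(z)+\EE_z\Big[\big(\exp\big(m(S_T)e^{-D(t-T)}\big)-1\big)\1_{T\le t}\Big].
\end{equation}
\item \textit{Return to $E_0$.} For each $q\in(0,a_1)$ and all $z\in E$,
\begin{equation}\label{RET}\tag{RET}
\EE_z\big[e^{qD\sigma}\,Y^q(Z_\sigma)\big]\le C_q\,Y^q(z).
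\end{equation}
\item \textit{Regeneration.} There exist $0<a<q_1<1$ such that, with $\lambda:=aD$, the measure $G(\dif t):=e^{\lambda t}\,\PP_o(\tau\in\dif t,\ \tau<T)$ is an absolutely continuous probability measure, and
\begin{equation}\label{REG}\tag{REG}
\EE_z\big[e^{qD(\tau\wedge T)}\big]\le C\,x^q\qquad\text{for all } z\in E_0,\ q\in[0,q_1].
\end{equation}
\end{enumerate}

We deduce the theorem from them in Section~\ref{sec:suff}. The first two are proved in Section~\ref{sec:dual} and the third in Section~\ref{sec:hit}.

\subsection{Sufficient conditions for the proof of Theorem~\ref{th:exp}}\label{sec:suff}

\paragraph{Step 1: starting from $o$.}
Let $R_t:=e^{\lambda t}\,\PP_o(Z_t\in\cdot,\ t<\tau\wedge T)$ and $U:=\sum_{n\ge0}G^{*n}$. By \eqref{REG}, $\|R_t\|\le Ce^{-(q_1-a)Dt}$ and $G$ has an exponential moment. Splitting at the last visit to $o$ gives
\[
e^{\lambda t}\,\delta_oM_t=\int_{[0,t]}R_{t-v}\,U(\dif v).
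\]
By Theorem~\ref{th:stone}, this converges exponentially fast in total variation to $\bar G^{-1}\int_0^\infty R_v\,\dif v$, where $\bar G$ is the mean of $G$. The limit is a nonzero measure carried by $\NN^*\times(0,\bar s_1)$. We write it $h(o)\pi$, with $\pi$ a probability measure. Applying $M_v$ to the convergence shows that $\pi$ is a QSD of rate $\lambda$. Moreover, there is $q_0\in(a,q_1]$ such that
\begin{equation}\label{eq:point}
\|\delta_zM_t-e^{-\lambda t}h(z)\pi\|\le C\,Y^q(z)\,e^{-qDt},\qquad t\ge0,
\end{equation}
holds at $z=o$ for $q\in[a,q_0]$.

\paragraph{Step 2: bounds on $\lambda$.}
Let $m^+:=\max(m,0)$ and
\[
\varphi_v(x,s):=\1_{x=1}\big(\exp(m^+(s)e^{-Dv})-1\big),\qquad\text{so that}\quad 0\le\varphi_v\le Ce^{-Dv}.
\]
By Lemma~\ref{lem:basic}(2), the formula \eqref{SF} at $o$ reads
\[
M_t\1(o)=1-F_{e^{-Dt}}(o)+D\int_0^tM_{t-v}\varphi_v(o)\,\dif v .
\]
Multiply by $e^{\lambda t}$ and let $t\to\infty$. Since $\lambda<D$, dominated convergence gives
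\begin{equation}\label{eq:eigen}
D\int_0^\infty e^{\lambda v}\,\pi(\varphi_v)\,\dif v=1 .
\end{equation}
With $u=e^{-Dv}$, the left side equals $\pi\big(\1_{X=1}(1/a-A_a(m(S)))\big)$. Lemma~\ref{lem:basic}(2) also gives $D\pi(X=1)=\lambda$, that is $\pi(X=1)=a$. Hence $\pi\big(\1_{X=1}A_a(m(S))\big)=0$. As $m_1<m(S)<m_0$ under $\pi$, it follows that $A_a(m_0)<0<A_a(m_1)$. This is \eqref{eq:lambda}. In particular $a<a_1$, and we decrease $q_0$ so that $q_0<a_1$.

\paragraph{Step 3: starting from any point.}
Fix $q\in\{a,q_0\}$. Let $\zeta\le T$ be a finite stopping time, and suppose that on $\{\zeta<T\}$ the point $Z_\zeta$ lies in a set on which \eqref{eq:point} holds. Taking $t=0$ shows that $h\le CY^q$ on that set. Put $h(z):=\EE_z[e^{\lambda\zeta}h(Z_\zeta)\1_{\zeta<T}]$. By the strong Markov property,
\begin{align*}
\delta_zM_t-e^{-\lambda t}h(z)\pi={}&\PP_z(Z_t\in\cdot,\ t<\zeta)-\EE_z\big[e^{\lambda(\zeta-t)}h(Z_\zeta)\1_{t<\zeta<T}\big]\,\pi\\
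&+\EE_z\Big[\big(\delta_{Z_\zeta}M_{t-\zeta}-e^{-\lambda(t-\zeta)}h(Z_\zeta)\pi\big)\1_{\zeta\le t,\ \zeta<T}\Big].
\end{align*}
Each of the three terms has norm at most $Ce^{-qDt}\,\EE_z[e^{qD\zeta}Y^q(Z_\zeta)]$.

We apply this twice. With $\zeta=\tau\wedge T$ and $z\in E_0$, the point $Z_\zeta$ stays in a bounded set, so \eqref{REG} gives \eqref{eq:point} on $E_0$. With $\zeta=\sigma$, \eqref{RET} then gives \eqref{eq:point} on $E$. The values $q\in(a,q_0)$ follow from $\min(y^a,y^{q_0})\le y^q$.

Integrating \eqref{eq:point} gives \eqref{eq:main}. Once we know that $h>0$, \eqref{eq:maincond} follows from the inequality
\begin{equation}\label{eq:normalise}
\|\nu/\nu(\1)-\pi\|\le 2\,\|\nu-c\pi\|/c ,
\end{equation}
valid for every nonzero finite measure $\nu$ and every $c>0$.

\paragraph{Step 4: bounds on $h$.}
Taking $q=a$ in \eqref{eq:point} gives $h\le CY^a$, and then
\begin{equation}\label{eq:surv}
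\PP_z(T>t)\le C\big(Y(z)e^{-Dt}\big)^a .
\end{equation}
The function $h$ is the locally uniform limit of $e^{\lambda t}M_t\1$, so it is continuous by Lemma~\ref{lem:basic}(4). By Fatou's lemma, $h(z)\ge\EE_z[e^{\lambda\zeta}h(Z_\zeta)\1_{\zeta<T}]$ for every stopping time $\zeta$. The choice $\zeta=\tau$ and Lemma~\ref{lem:reach} show that $h>0$.

Finally let $s\le x+\Sin$ and $t=D^{-1}\log x$. By Lemma~\ref{lem:basic}(3), $\PP_z(T>t)\ge1-(1-1/x)^x\ge1/2$ and $\EE_z[Y(Z_t)]\le C$. So $Z_t$ lies in the compact set $E\cap\{Y\le4C\}$ with probability at least $1/4$. The choice $\zeta=t$ gives $h(z)\ge cx^a$. \qed

\subsection{Duality and Lyapunov functions}\label{sec:dual}

In the next lemma the process is not killed: after $T$, the substrate follows $S'=D(\Sin-S)$.

\begin{lemma}\label{lem:dual}
We have $\LL F_u=-Du\,\partial_uF_u$ on $\NN\times\RR_+$. Consequently,
\[
\EE_z[F_u(Z_t)]=F_{ue^{-Dt}}(z),\qquad u\in[0,1],\ t\ge0 .
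\]
\end{lemma}

\begin{proof}
Let $u<1$. The drift, division and washout terms of $\LL F_u/F_u$ are respectively
\[
-u\big(Dm(s)-\mu(s)x\big),\qquad -u\,\mu(s)x,\qquad \frac{Dxu}{1-u}.
\]
The terms containing $\mu$ cancel. The sum is $-Du\big(m(s)-\frac{x}{1-u}\big)=-Du\,\partial_uF_u/F_u$. The case $u=1$ follows by continuity. By Dynkin's formula, $v\mapsto F_{ue^{-D(t-v)}}(Z_v)$ is then a martingale on $[0,t]$.
\end{proof}

\begin{proof}[Proof of \eqref{SF}]
Take $u=1$ in the lemma. We have $F_1(Z_t)=\1_{T\le t}\,e^{m(S_t)}$, and $m(S_t)=m(S_T)e^{-D(t-T)}$ on $\{T\le t\}$. Rearranging gives \eqref{SF}.
\end{proof}

For $\alpha\in(0,1)$, define on $\NN\times\RR_+$ the function
\[
H_\alpha:=\frac1\alpha+\int_0^1(1-F_u)\,\frac{\dif u}{u^{1+\alpha}} .
\]

\begin{lemma}\label{lem:H}
We have $\LL H_\alpha=-\alpha DH_\alpha$ on $E$ and $H_\alpha\le C_\alpha Y^\alpha$ on $\NN\times\RR_+$. Moreover $H_\alpha\ge c_\alpha(x-m(s))^\alpha$ when $x-m(s)\ge1$. If $\alpha<a_1$, then $H_\alpha\ge c_\alpha Y^\alpha$ on $\NN\times[\bar s_1,\infty)$.
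\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dual} and an integration by parts,
\[
\LL H_\alpha=D\int_0^1u^{-\alpha}\,\partial_u(F_u-1)\,\dif u=DF_1-\alpha DH_\alpha ,
\]
and $F_1=0$ on $E$. The upper bound follows from $1-F_u\le\min\{1,u(x+s/k)\}$. If $L:=x-m(s)\ge1$, then $F_u\le e^{-uL}$, so
\[
H_\alpha\ge\int_0^{1/L}(1-e^{-uL})\,u^{-1-\alpha}\,\dif u=c_\alpha L^\alpha .
\]
Finally, $H_\alpha$ is nondecreasing in $x$ and in $s$. On $\NN\times[\bar s_1,\infty)$ it is therefore at least $H_\alpha(0,\bar s_1)=A_\alpha(m_1)$, which is positive when $\alpha<a_1$. The last claim follows by combining the two lower bounds.
\end{proof}

\begin{proof}[Proof of \eqref{RET}]
If $s\le\bar s_1$, then $\sigma=0$. Otherwise, by Lemma~\ref{lem:H}, $e^{qD(t\wedge\sigma)}H_q(Z_{t\wedge\sigma})$ is a positive martingale, and $H_q$ is comparable to $Y^q$ along its path. This shows that $\sigma<\infty$ almost surely, and Fatou's lemma gives the bound.
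\end{proof}

The survival formula also shows that extinction cannot be too fast.

\begin{lemma}\label{lem:slow}
There exists $z\in E_0$ such that $\EE_z[e^{a_1DT}]=\infty$.
\end{lemma}

\begin{proof}
Let $z\in E_0$ and $\theta=a_1D$, and suppose $\EE_z[e^{\theta T}]<\infty$. Multiply \eqref{SF} by $\theta e^{\theta t}$ and integrate over $t>0$. Since $m(S_T)\ge m_1>0$, Tonelli's theorem applies to the last term, and we obtain
\[
\EE_z[e^{\theta T}]-1=\big(a_1H_{a_1}(z)-1\big)+\EE_z\big[e^{\theta T}\big(1-a_1A_{a_1}(m(S_T))\big)\big].
\]
Thus $H_{a_1}(z)=\EE_z[e^{\theta T}A_{a_1}(m(S_T))]\le0$. By Lemma~\ref{lem:H}, this is false for large $x$.
\end{proof}

\subsection{Bounds on hitting times}\label{sec:hit}

Let $\phi_x(s,t)$ be the flow of $g_x$. We call $(x,s)$ an \emph{equilibrium} if $g_x(s)=0$, and a \emph{regular} point otherwise. For a finite set $K$ of regular points, let $\tau_K:=\inf\{t>0:Z_t\in K\}$. Between two jumps, the process visits each point of $K$ at most once. Hence $\tau_K>0$, and the visits to $K$ do not accumulate.

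The next proposition reduces the problem to finite matrices.

\begin{proposition}\label{prop:K}
There is a finite set $K\ni o$ of regular points of $\NN^*\times(0,\bar s_1)$ such that
\[
\EE_z\big[e^{D(\tau_K\wedge T)}\big]\le Cx\qquad\text{for all }z\in E_0 .
\]
\end{proposition}

\begin{proof}
We first build a function whose drift is negative outside a compact set of regular points. We then choose $K$ so that little time is spent in this set before $\tau_K$.

\smallskip\noindent\textit{The Lyapunov function.}
Let $N:=\lceil m_0\rceil$ and
\[
W_0(x,s):=x-m(s)-1+(m_0+1)\1_{x\le N}.
\]
This function is nonnegative. Since $\LL(x-m(s))=-D(x-m(s))$, the function $(\LL+D)W_0$ is bounded on $E_0$ and equals $-D$ for $x\ge N+2$.

The sets $\mathcal Z_x:=\{s\in[0,\bar s_1]:g_x(s)=0\}$ are compact and pairwise disjoint. For $1\le x\le N+1$, choose a $\mathcal C^1$ function $\gamma(x,\cdot)\ge0$ equal to $1$ on $\mathcal Z_x$ and to $0$ on $\mathcal Z_{x-1}\cup\mathcal Z_{x+1}$. Set $\gamma(x,\cdot)=0$ for the other values of $x$. At an equilibrium $(x,s)\in E_0$ we have $\mu(s)x=Dm(s)\ge Dm_1$, and so
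\[
(\LL+D)\gamma(x,s)=\big(D-Dx-\mu(s)x\big)\,\gamma(x,s)\le-Dm_1\,\1_{x\le N+1}.
\]
For $B$ large, $W:=W_0+B\gamma\ge0$ therefore satisfies $(\LL+D)W\le-D$ at every equilibrium of $E_0$, and also for $x\ge N+3$. It follows that
\[
\mathcal B:=\{z\in E_0:(\LL+D)W(z)\ge-D/2\}
\]
is a compact set of regular points contained in $\{x\le N+2\}$. For some $C_1>0$,
\begin{equation}\label{eq:drift}
(\LL+D)W\le-D/2+C_1\1_{\mathcal B}\qquad\text{on }E_0 .
\end{equation}

\smallskip\noindent\textit{The set $K$.}
Let $\delta>0$. For $(x,s)\in\mathcal B$, the point $(x,\phi_x(s,\delta/2))$ is regular and lies in $\NN^*\times(0,\bar s_1)$. The flow reaches it at a time in $(0,\delta)$ from every point of a neighbourhood of $(x,s)$ in $E_0$. By compactness, there is a finite set $K$ of such points which the flow hits at a time in $(0,\delta)$ from every point of $\mathcal B$. We add $o$ to $K$.

\smallskip\noindent\textit{The estimate.}
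Let $\zeta:=\tau_K\wedge T\wedge t$ and $I:=\EE_z\int_0^\zeta e^{Dv}\dif v$, so that $\EE_z[e^{D\zeta}]=1+DI<\infty$. Let $J_1<J_2<\cdots$ be the jump times. They cut $[0,\zeta)$ into intervals, and in each interval the process spends a time at most $\delta$ in $\mathcal B$. Bounding $e^{Dv}$ by its value at the right end of the interval, we get
\[
\int_0^\zeta e^{Dv}\1_{\mathcal B}(Z_v)\,\dif v\le\delta\Big(e^{D\zeta}+\sum_{J_i\le\zeta}e^{DJ_i}\,\1_{X_{J_i-}\le N+2}\Big).
\]
By the compensation formula, the sum has expectation at most $C_2I$, where $C_2:=(N+2)(D+\max_{[0,\bar s_1]}\mu)$. Dynkin's formula and \eqref{eq:drift} now give
\[
0\le\EE_z\big[e^{D\zeta}W(Z_\zeta)\big]\le W(z)-\frac D2\,I+C_1\delta\big(1+(D+C_2)I\big).
\]
Choose $\delta$ with $C_1\delta(D+C_2)\le D/4$. Then $I\le C(1+W(z))\le Cx$, and we let $t\to\infty$.
\end{proof}

\begin{proof}[Proof of the regeneration property]
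For $\theta\in[0,D]$, consider the finite matrix
\[
Q_\theta(z,z'):=\EE_z\big[e^{\theta\tau_K};\ \tau_K<T,\ Z_{\tau_K}=z'\big],\qquad z,z'\in K .
\]
It is irreducible by Lemma~\ref{lem:reach}. Its nonzero entries are continuous and strictly increasing in $\theta$. By the Perron--Frobenius theorem, so is its spectral radius $r(\theta)$. The matrix $Q_0$ is substochastic, and the row of $o$ has sum less than $1$, so $r(0)<1$.

Suppose that the restriction of $Q_\theta$ to some $K'\subset K$ has spectral radius less than $1$. Summing over the number of visits to $K'$, then using Proposition~\ref{prop:K} and Jensen's inequality, we find
\begin{equation}\label{eq:taboo}
\EE_z\big[e^{\theta(\tau_{K\setminus K'}\wedge T)}\big]\le C\,\EE_z\big[e^{\theta(\tau_K\wedge T)}\big]\le Cx^{\theta/D},\qquad z\in E_0,
\end{equation}
with $\tau_\emptyset=\infty$. For $K'=K$, this and Lemma~\ref{lem:slow} force $r(a_1D)\ge1$. Hence there is a unique $\lambda=aD\in(0,a_1D]$ with $r(\lambda)=1$.

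Now take $K'=K\setminus\{o\}$. A proper principal submatrix of an irreducible nonnegative matrix has a strictly smaller spectral radius. So the restriction of $Q_\theta$ to $K'$ has spectral radius less than $1$ for $\theta=\lambda$, and by continuity for $\theta=q_1D$ with some $q_1\in(a,1)$. Then \eqref{eq:taboo} and Jensen's inequality give \eqref{REG}.

Let $w=Q_\lambda w$ be the Perron vector with $w(o)=1$. Iterate this equation, stopping at the first return to $o$. The remainder tends to $0$, because it involves powers of the restriction of $Q_\lambda$ to $K'$. We obtain $1=\EE_o[e^{\lambda\tau};\tau<T]$, so $G$ is a probability measure.

It remains to show that $G$ is absolutely continuous. Since $g_1>0$ on $[0,\bar s_1)$, the process started at $o$ must jump in order to return, and its last jump before returning goes from $2$ to $1$. Fix the index of this jump and condition on the past up to the previous jump time $J$, with $Z_J=(2,s)$. The next waiting time $v$ has a density, and on the event considered,
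\[
\tau=J+v+\int_{\phi_2(s,v)}^{s_*}\frac{\dif y}{g_1(y)} .
\]
The right side is a $\mathcal C^1$ function of $v$. Its derivative is $1-g_2/g_1=k\mu/g_1>0$, evaluated at $\phi_2(s,v)$. So $\tau$ charges no Lebesgue-null set.
\end{proof}

\section{Proof of Theorem~\ref{th:dom}}\label{sec:dom}

We first show that there is only one way of entering from $x=\infty$. We then prove that the conditions of items~1 and~2 are sufficient. Finally, we deduce from \eqref{SF} that one of them holds whenever $\xi_t$ converges. We write, for real $n\geq1$,
\[
p(t):=\PP_\xi(T>t),\qquad \bar\xi(n):=\xi(X>n),\qquad \ell(n):=\xi\big((X\wedge n)^a\big)\ge1 .
\]

\begin{lemma}\label{lem:limit}
If $\xi_t$ converges weakly to a probability measure $\nu$ on $E$, then $\nu$ is a QSD of rate $\theta:=D\nu(X=1)\in(0,\lambda]$. Moreover $p(t-v)/p(t)\to e^{\theta v}$ for each $v\in\RR$. For each $\theta'>\theta$ there is $C$ such that $p(t-v)/p(t)\le Ce^{\theta'v}$ for $0\le v\le t$.
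\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(2), $p(t)=\exp\big(-D\int_0^t\xi_w(X=1)\,\dif w\big)$. This gives the claims on $p$. By Lemma~\ref{lem:basic}(4), we may let $t\to\infty$ in $\xi_tM_v=\frac{p(t+v)}{p(t)}\,\xi_{t+v}$, which yields $\nu M_v=e^{-\theta v}\nu$. We have $\theta>0$ because $T<\infty$ almost surely. We have $\theta\le\lambda$ because, by Fatou's lemma,
\begin{equation}\label{eq:plow}
\liminf_{t\to\infty}e^{\lambda t}p(t)\ge\xi(h)>0 .\qedhere
\end{equation}
\end{proof}

\subsection{The entrance law from infinity}

\begin{proposition}\label{prop:entrance}
There are nonzero measures $(\eta_t)_{t\in\RR}$, carried by $\NN^*\times(0,\bar s_1)$, such that $\delta_{(x_j,s_j)}M_{t_j}\to\eta_t$ weakly whenever
\[
x_j\to\infty,\qquad s_j/x_j\to0,\qquad t_j-D^{-1}\log x_j\to t .
\]
The map $t\mapsto\eta_t$ is weakly continuous, and $\eta_t(\1)\le\min\{1,Ce^{-\lambda t}\}$.
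\end{proposition}

\begin{proof}
Let $T_n:=\inf\{t\ge0:X_t=n\}$. Choose $s_0\in(0,\bar s_1)$ such that $\mu$ is nondecreasing on $[0,s_0]$. Let $N$ be any integer with $g_N(s_0)<0$, and fix $\delta\in(0,s_0)$.

\smallskip\noindent\textit{Descent to a high level.}
We claim that if $n$ is large enough, then as $x\to\infty$ and $s/x\to0$, we eventually have
\begin{equation}\label{eq:descent}
\PP_{(x,s)}\big(|DT_n-\log(x/n)|\le\delta,\ S_{T_n}\le\delta\big)\ge1-\delta .
\end{equation}
Put $t_\pm:=D^{-1}(\log(x/n)\pm\delta)$. Let $X^0_t\le X_t$ be the number of initial bacteria still present. At time $t_\pm$ it is binomial with mean $ne^{\mp\delta}$. By Lemma~\ref{lem:basic}(3), $\EE[X_{t_+}-X^0_{t_+}]\le m_0+o(1)$. The inequalities of Chebyshev and Markov show that $X^0_{t_-}>n$ and $X_{t_+}\le n$ with probability at least $1-C_\delta/n$. On this event, $t_-<T_n\le t_+$.

Since $s/x\to0$, Lemma~\ref{lem:basic}(1) eventually gives $S_t\le\Sin+1$ for all $t\ge t_--1$. For $n$ large, we have $g_y\le-(\Sin+1)$ on $[\delta,\Sin+1]$ for all $y\ge n$. So during $[T_n-1,T_n]$ the substrate enters $[0,\delta]$ and stays there. This proves \eqref{eq:descent}.

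\smallskip\noindent\textit{Coupling.}
Let $n>N$ and $s\le\delta$. Start two copies $(X,S)$ and $(\tilde X,\tilde S)$ from $(n,s)$ and $(n,0)$. Give them the same washouts and, as far as possible, the same divisions. Let $\zeta$ be the first time at which $X\ne\tilde X$ or $X=N$. Before $\zeta$, we have $\tilde S\le S\le s_0$, and $\Delta:=S-\tilde S$ satisfies
\[
\Delta'=-D\Delta-kX\big(\mu(S)-\mu(\tilde S)\big)\le0 .
\]
Hence $0\le\Delta\le\delta$ and $\int_0^\zeta X(\mu(S)-\mu(\tilde S))\,\dif t\le\delta/k$. The integrand is precisely the rate at which the two populations separate. So with probability at least $1-\delta/k$, the two copies reach level $N$ at the same time, with substrates differing by at most $\delta$.

\smallskip\noindent\textit{Conclusion.}
Let $\Gamma_{x,s}$ be the law of $(T_N-D^{-1}\log x,\ S_{T_N})$ under $\PP_{(x,s)}$. By the two previous steps and the strong Markov property at $T_n$, the Prokhorov distance between $\Gamma_{x,s}$ and $\Gamma_{n,0}$ is eventually at most $C\delta$. As $\delta$ is arbitrary, the Cauchy criterion shows that $\Gamma_{x,s}$ converges, as $x\to\infty$ and $s/x\to0$, to a law $\Gamma$ on $\RR\times[0,s_0]$.

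Let $f$ be continuous with compact support in $E\cap\{x<N\}$. By Lemma~\ref{lem:basic}(4), the function $(v,s)\mapsto\1_{v>0}\,M_vf(N,s)$ is bounded and continuous. The strong Markov property at $T_N$ thus gives
\[
M_{t_j}f(x_j,s_j)\longrightarrow\int\1_{v<t}\,M_{t-v}f(N,s)\,\Gamma(\dif v,\dif s).
\]
As $N$ can be arbitrarily large, $\delta_{(x_j,s_j)}M_{t_j}$ converges vaguely to a measure $\eta_t$, carried by $\NN^*\times(0,\bar s_1)$. By Lemma~\ref{lem:basic}(3), the sequence is tight and $\eta_t(\1)\ge1-\exp(-e^{-Dt})>0$. Continuity in $t$ follows because the convergence holds along all admissible sequences. The upper bound on $\eta_t(\1)$ comes from \eqref{eq:surv}.
\end{proof}

For $0<\theta<\lambda$ we can now define
\[
\pi_\theta:=\frac{\int_\RR e^{\theta v}\,\eta_v\,\dif v}{\int_\RR e^{\theta v}\,\eta_v(\1)\,\dif v}.
\]

\subsection{The conditions are sufficient}\label{sec:if}

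In this subsection $\xi(S^a)<\infty$ and $n:=e^{Dt}$.

\paragraph{Convergence to $\pi_\theta$, for $\theta<\lambda$.}
Suppose that $\bar\xi$ is regularly varying of index $-\alpha$, where $\alpha=\theta/D\in(0,a)$. Let $f$ be continuous with $|f|\le1$, and let $\eps\in(0,1)$. We split the integral $\xi M_tf/\bar\xi(n)$ into four parts.
\begin{itemize}
\item On $\{x\le\eps n\}$, \eqref{eq:surv} bounds it by $Cn^{-a}\big(\ell(\eps n)+\xi((1+S)^a)\big)/\bar\xi(n)$. By Theorem~\ref{th:kara}(1), the upper limit of this is at most $C\eps^{a-\alpha}$.
\item On $\{x>n/\eps\}$, its upper limit is at most $\eps^\alpha$.
\item On $\{\eps n<x\le n/\eps,\ s>n/\log n\}$, it is at most $\xi(S^a)(n/\log n)^{-a}/\bar\xi(n)$, which tends to $0$.
\item On $\{\eps n<x\le n/\eps,\ s\le n/\log n\}$, Proposition~\ref{prop:entrance} shows that $M_tf(x,s)-\eta_{D^{-1}\log(n/x)}(f)$ tends to $0$ uniformly.
\end{itemize}
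Moreover, $\xi(X/n\in\cdot)/\bar\xi(n)$ converges vaguely on $(0,\infty)$ to $\alpha y^{-1-\alpha}\dif y$. Letting $t\to\infty$ and then $\eps\to0$, we obtain
\[
\frac{\xi M_tf}{\bar\xi(e^{Dt})}\longrightarrow\int_0^\infty\eta_{-D^{-1}\log y}(f)\,\frac{\alpha\,\dif y}{y^{1+\alpha}}=\theta\int_\RR e^{\theta v}\,\eta_v(f)\,\dif v .
\]
Hence $\xi_t\to\pi_\theta$ weakly, and $p(t)\sim c\,\bar\xi(e^{Dt})$. Such laws $\xi$ exist for each $\theta$, so Lemma~\ref{lem:limit} shows that $\pi_\theta$ is a QSD of rate $\theta$. If $\mu\in\mathcal C^1$, Lemma~\ref{lem:TV} gives convergence in total variation.

\paragraph{Convergence to $\pi$.}
We have $n\ell'(n)=an^a\bar\xi(n)$ almost everywhere, and $\ell(n)-\ell(n/2)\ge(1-2^{-a})n^a\bar\xi(n)$. So $\ell$ is slowly varying if and only if
\begin{equation}\label{eq:SV}
\bar\xi(n)=o\big(n^{-a}\ell(n)\big).
\end{equation}
Assume this, and let $q=q_0$ and $\Omega_n:=\{x\le n,\ s\le n\}$. We use \eqref{eq:point} on $\Omega_n$ and the trivial bound on its complement:
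\[
\big\|\xi M_t-n^{-a}\xi(h\1_{\Omega_n})\,\pi\big\|\le C\,\xi\Big(\big(1\wedge\tfrac Xn\big)^q\Big)+C\,\xi\Big(\big(1\wedge\tfrac{1+S}n\big)^q\Big).
\]
The last expectation is $o(n^{-a})$ by dominated convergence. The first is at most $\eps^{q-a}n^{-a}\ell(n)+\bar\xi(\eps n)$ for every $\eps>0$, so it is $o(n^{-a}\ell(n))$ by \eqref{eq:SV}. On the other hand, the lower bound on $h$ gives
\[
\xi(h\1_{\Omega_n})\ge c\,\xi\big(X^a\1_{S\le X\le n}\big)\ge c\,\big(\ell(n)-n^a\bar\xi(n)-\xi(S^a)\big).
\]
The left side also increases to $\xi(h)>0$. Whether or not $\ell$ is bounded, it follows that $\xi(h\1_{\Omega_n})\ge c\,\ell(n)$ for large $n$. By \eqref{eq:normalise}, $\|\xi_t-\pi\|\to0$.

\subsection{The conditions are necessary}

Let $\Phi(u):=\xi\big(1-(1-u)^X\big)$, and note that $\bar\xi(n)\le2\Phi(1/n)$. We integrate \eqref{SF} against $\xi$, with $u=e^{-Dt}$, and make two replacements.

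First, we replace $F_u(x,s)$ by $(1-u)^x$. The error is at most $|1-e^{um(s)}|\le C\,(1\wedge u(1+s))$. Second, we replace $m(S_T)$ by $m^+(S_T)$. Since $S_T-\Sin\le se^{-DT}$, the error is at most $1\wedge(us/k)$. With Lemma~\ref{lem:basic}(2), we obtain
\begin{equation}\label{eq:tauber}
\Phi(e^{-Dt})=p(t)-D\int_0^t\xi M_{t-v}\varphi_v\,\dif v+O\Big(\xi\big(1\wedge(1+S)e^{-Dt}\big)\Big).
\end{equation}

Suppose that $\xi(S^a)<\infty$ and that $\xi_t$ converges weakly to a probability measure $\nu$. Let $\theta=\alpha D$ be the rate of $\nu$. As $a<1$, the error term in \eqref{eq:tauber} is $o(e^{-\lambda t})$ by dominated convergence. It is therefore $o(p(t))$ by \eqref{eq:plow}. We have $\theta\le\lambda<D$ and $\varphi_v\le Ce^{-Dv}$, so Lemma~\ref{lem:limit} and dominated convergence give
\[
\frac{\Phi(e^{-Dt})}{p(t)}\longrightarrow c_\nu:=1-D\int_0^\infty e^{\theta v}\,\nu(\varphi_v)\,\dif v\ \ge0 .
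\]

If $c_\nu>0$, then $\Phi$ is regularly varying of index $\alpha$ at $0$. By Theorem~\ref{th:kara}(2), $\bar\xi$ is regularly varying of index $-\alpha$. When $\alpha<a$, this is the condition of item~1. When $\alpha=a$, Theorem~\ref{th:kara}(1) gives the condition of item~2.

If $c_\nu=0$, then $\bar\xi(n)=o(p(t))$, where $n=e^{Dt}$. By \eqref{eq:surv},
\[
p(t)\le Cn^{-a}\big(\ell(n)+\xi((1+S)^a)\big)\le Cn^{-a}\ell(n).
\]
So \eqref{eq:SV} holds, which is the condition of item~2.

In every case one of the sufficient conditions holds, and Section~\ref{sec:if} identifies the limit. As the $\pi_\theta$ are distinct, this proves items~1, 2 and~3. The last sentence of the theorem follows by taking for $\xi$ a QSD.

\subsection{The speed of convergence}

The ``if'' part of item~4 is \eqref{eq:maincond}. Conversely, suppose that $\|\xi_t-\pi\|\le Ce^{-\omega t}$. We may assume $\lambda+\omega<D\min(b,1)$. Since $D\xi_t(X=1)=\lambda+O(e^{-\omega t})$, there is $\kappa>0$ with $e^{\lambda t}p(t)=\kappa+O(e^{-\omega t})$. Hence
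\[
\|\xi M_t-\kappa e^{-\lambda t}\pi\|\le Ce^{-(\lambda+\omega)t}.
\]
Insert this in \eqref{eq:tauber}. The terms of order $e^{-\lambda t}$ cancel by \eqref{eq:eigen}, and all the remaining terms are $O(e^{-(\lambda+\omega)t})$. Thus $\bar\xi(n)=O(n^{-a-\omega/D})$, and $\xi(X^q)<\infty$ for $q<a+\omega/D$. \qed

\section{Proof of Theorem~\ref{th:whole}}\label{sec:whole}

\subsection{Fast growth at high concentration}

Choose $R\ge\Sin$ and $D'>D$ such that $\mu\ge D'$ on $[R,\infty)$. Let $\zeta:=\inf\{t\ge0:S_t\le R\}$. After $\zeta$, the substrate stays below $R$. Let $\nu$ be a QSD. By Lemma~\ref{lem:limit}, its rate is $\theta=\alpha D$ with $0<\alpha\le a$. In view of Theorem~\ref{th:dom}, it suffices to prove that $\nu(S>R)=0$.

We first show that $\nu(Y^\beta)<\infty$ for all $\beta<\alpha$. The process $(D/D')^{X_{t\wedge\zeta}}$ is a supermartingale, so $\PP_z(T<\zeta)\le D/D'<1$. On $\{\zeta\le T\le t\}$ we have $F_1(Z_t)\ge e^{m(R)}$. Lemma~\ref{lem:dual} then gives
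\[
\PP_z(\zeta\le T\le t)\le e^{-m(R)}\exp\big(-(x-m(s))e^{-Dt}\big).
\]
So there are $B,c>0$ such that $\PP_z(T>t)\ge c$ whenever $Y(z)\ge Be^{Dt}$. Therefore $\nu(Y\ge Be^{Dt})\le e^{-\theta t}/c$, which proves the claim.

Next let $f(x,s):=1/(x+n_0)$. If $n_0$ is large enough, there is $\gamma>0$ such that, for $x\ge1$ and $s\ge R$,
\[
\LL f(x,s)=\frac x{x+n_0}\Big(\frac D{x+n_0-1}-\frac{\mu(s)}{x+n_0+1}\Big)\le-\gamma f(x,s).
\]
Let $\tilde M_t$ be the semigroup on $E\cap\{s>R\}$ killed at $T\wedge\zeta$, and let $q=q_0\in(a,a_1)$. Then $\tilde M_tf\le e^{-\gamma t}f$, and $\tilde M_tH_q\le e^{-qDt}H_q$ by Lemma~\ref{lem:H}. For $\kappa\in(0,1)$, H\"older's inequality shows that the positive function $V:=H_q^\kappa f^{1-\kappa}$ satisfies
\[
\tilde M_tV\le e^{-\theta't}V,\qquad \theta':=\kappa qD+(1-\kappa)\gamma .
\]
Take $\kappa$ slightly smaller than $\alpha/q<1$. Then $\theta'>\theta$, and $\nu(V\1_{S>R})<\infty$ because $V\le CY^{\kappa q}$. The set $\{s>R\}$ cannot be entered from outside, so
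\[
e^{-\theta t}\,\nu(V\1_{S>R})=\nu(\1_{S>R}\,\tilde M_tV)\le e^{-\theta't}\,\nu(V\1_{S>R}).
\]
This forces $\nu(S>R)=0$. \qed

\subsection{Slow growth at high concentration}

We obtain the QSD as a limit of weighted occupation measures, as in \cite[Section~2.1]{FVZ}. The starting points are chosen so that the substrate stays high with probability bounded away from $0$.

Take $D'<D$ and $R>2\Sin$ such that $\mu$ is monotone and at most $D'$ on $[R/2,\infty)$. We may increase $R$ without changing $D'$. For an integer $n\ge1$, let $t_n:=D^{-1}\log n$ and $y(t):=Rne^{-Dt}$. For $t\le t_n$, let $b_-(t)$ and $b_+(t)$ be the minimum and the maximum of $\mu$ on $[y(t)/2,\,2y(t)]$. By monotonicity,
\[
\int_0^{t_n}(b_+-b_-)\,\dif t=\Big|\int_0^{t_n}\big(\mu(2y(t))-\mu(y(t)/2)\big)\dif t\Big|\le\frac{D'}{D}\log4\le\log 4,
\]
because the two functions in the middle integral differ by a time shift of $D^{-1}\log 4$. We start the process from
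\[
z_n:=(x_n,Rn),\qquad x_n:=\Big\lceil\exp\int_0^{t_n}(D-b_+)\Big\rceil\le n .
\]

Let $\zeta:=\inf\{t:S_t\le y(t)/2\}$. Up to time $\zeta\wedge t_n$, we have $S_t\in[y(t)/2,\,2y(t)]$. So on this time interval we can couple $X^-\le X\le X^+$, where $X^\pm$ is the linear birth-and-death process started from $x_n$, with birth rate $b_\pm(t)$ and death rate $D$.

We have $(e^{Dt}S_t)'\ge-k\,e^{Dt}\mu(S_t)X_t$, and $e^{Dt}\,\EE[X_t^+]\le2n\exp(-\int_t^{t_n}b_+)$. By Markov's inequality,
\[
\PP_{z_n}(\zeta\le t_n)\le\frac{2k}{Rn}\int_0^{t_n}b_+(t)\,e^{Dt}\,\EE[X^+_t]\,\dif t\le\frac{4k}R .
\]
Let $\varrho(t):=\int_0^t(D-b_-)$, so that $\varrho'\ge D-D'$. By Kendall's formula \cite{Ke48}, one individual of $X^-$ has descendants alive at time $t_n$ with probability
\[
\Big(1+D\int_0^{t_n}e^{\varrho(t)}\dif t\Big)^{-1}\ge\Big(1-\frac{D'}D\Big)e^{-\varrho(t_n)}\ge\frac{1-D'/D}{4x_n}.
\]
Thus $\PP(X^-_{t_n}>0)\ge2c_0$, where $c_0>0$ depends only on $D'/D$. Choose $R\ge4k/c_0$. Then, with probability at least $c_0$, we have $T>t_n$ and $S_t\ge R/2$ for all $t\le t_n$.

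Fix $\theta\in(0,\lambda)$ and set
\[
\nu_n:=\int_0^\infty e^{\theta(t-t_n)}\,\delta_{z_n}M_t\,\dif t .
\]
By \eqref{eq:surv}, $\PP_{z_n}(T>t)\le\min\{1,Ce^{-\lambda(t-t_n)}\}$. By Lemma~\ref{lem:basic}(3), $\EE_{z_n}[Y(Z_t)]\le C(1+e^{-D(t-t_n)})$. So the sequence $(\nu_n)$ is bounded and tight. Let $\nu$ be a weak limit point.

For each $v\geq0$, we have $\|e^{\theta v}\nu_nM_v-\nu_n\|\to0$. By Lemma~\ref{lem:basic}(4), $\nu M_v=e^{-\theta v}\nu$. Moreover $\nu(S\ge R/2)\ge c_0/\theta$. After normalisation, $\nu$ is therefore a QSD of rate $\theta$ which is not carried by $E_0$. Finally, the bound $S_t\le\Sin+Re^{-D(t-t_n)}$ gives $\nu(S>\Sin+w)\le Cw^{-\theta/D}$ for $w>0$. \qed

\appendix

\section{Elementary properties of the process}\label{app:basic}

\begin{lemma}\label{lem:basic}
Let the process start from $z=(x,s)\in E$.
\begin{enumerate}
\item For $t>0$, we have $0<S_t\le\Sin+(s-\Sin)e^{-Dt}$. Up to time $T$, the sets $\{S\le\bar s_1\}$ and $\{S<\bar s_1\}$ are invariant. The process does not explode, and $\sup_{v\le t}X_v$ has moments of all orders.
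\item $\PP_z(T\in\dif t,\ S_T\in\dif y)=D\,\delta_zM_t(\{1\}\times\dif y)\,\dif t$.
\item The number $X^0_t\le X_t$ of initial bacteria present at time $t$ is binomial with parameters $x$ and $e^{-Dt}$. Moreover,
\[
\EE_z[X_t-X^0_t]\le m_0+se^{-Dt}/k,\qquad \EE_z[Y(Z_t)]\le C\big(1+Y(z)e^{-Dt}\big).
\]
\item If $f$ is bounded and continuous on $E$, then $(t,z)\mapsto M_tf(z)$ is continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $g_x\le g_0$, $g_x(0)>0$, and $g_x\le g_1$ for $x\ge1$, with $g_1(\bar s_1)=0$. The claims on $S$ follow by comparison of differential equations. In particular $\mu(S_t)$ is bounded, so $X$ is dominated by a Yule process. This justifies all our uses of Dynkin's formula.

(2) Extinction occurs at rate $D\1_{X_t=1}$.

(3) Each initial bacterium is washed out independently at rate $D$. From $\LL(x-m(s))=-D(x-m(s))$ we get $\EE_z[X_t+S_t/k]=m_0+(x+s/k-m_0)e^{-Dt}$, and both bounds follow.

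(4) Extend $f$ by $0$ on $\{x=0\}$. Decompose $\EE_z[f(Z_t)]$ according to the sequence of population sizes visited before $t$. Each term is an integral, over the jump times, of a continuous function, and so is continuous in $(t,z)$. The series converges locally uniformly, by the Yule domination.
\end{proof}

\begin{lemma}\label{lem:reach}
Let $z\in E$, and let $z'=(x',s')$ be a regular point of $\NN^*\times(0,\bar s_1)$. Then $\PP_z(\tau_{\{z'\}}<T)>0$.
\end{lemma}

\begin{proof}
Since $S_t>0$ for $t>0$, division and washout both have positive rates. Hence, with positive probability, the population can be moved to any positive size in an arbitrarily short time, during which the substrate moves arbitrarily little.

Let $I\subset(0,\bar s_1)$ be a small open interval, bounded away from $0$ and $\bar s_1$, from which the flow of $g_{x'}$ leads to $s'$. Choose $n$ such that $g_n<0$ on $[\frac12\inf I,\ s+\Sin]$. Perform the following steps:
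\begin{itemize}
\item move to size $n$, and wait until $S<\inf I$;
\item move quickly to size $1$, and wait until $S\in I$, which happens because $g_1>0$ on $[0,\bar s_1)$;
\item move quickly to size $x'$, keeping $S\in I$, and wait until $S=s'$.
\end{itemize}
Each step succeeds with positive probability, and the strong Markov property concludes.
\end{proof}

\begin{lemma}\label{lem:TV}
If $\mu\in\mathcal C^1$ and $\xi_t$ converges weakly to a probability measure $\nu$ on $E$, then $\|\xi_t-\nu\|\to0$.
\end{lemma}

\begin{proof}
Fix $w>0$. Write $M_w=M_w'+M_w''$, where $M_w''$ is the contribution of the paths without jumps. Then $M_w''\1\le e^{-Dw}$.

We claim that $z\mapsto\delta_zM_w'$ is continuous in total variation. Fix the sequence of population sizes, and all the jump times except the last one. Call the last one $v$, and say this jump leads to size $x'$. Then $S_w$ is a $\mathcal C^1$ function of $(s,v)$, and
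\[
\partial_vS_w=\pm k\,\mu(S_v)\,(\partial_s\phi_{x'})(S_v,w-v)\ne0 .
\]
The joint density of the jump times is continuous. So the corresponding part of the law of $S_w$ has a density which is continuous in $s$, except at the two ends of its range, and its total mass is continuous in $s$. By Scheff\'e's lemma, it is continuous in total variation. Integrating over the other jump times and summing, as in Lemma~\ref{lem:basic}(4), proves the claim.

By Skorokhod's representation theorem, it follows that $\|\xi_tM_w'-\nu M_w'\|\to0$. By Lemma~\ref{lem:limit}, $\nu$ is a QSD of rate $\theta<D$. Thus $\limsup_t\|\xi_tM_w-e^{-\theta w}\nu\|\le2e^{-Dw}$. Normalising as in \eqref{eq:normalise} gives $\limsup_t\|\xi_t-\nu\|\le4e^{-(D-\theta)w}$, and we let $w\to\infty$.
\end{proof}

\section{Theorems of Stone and Karamata}\label{app:quoted}

\begin{theorem}[Stone's decomposition; {\cite[Theorem~VII.2.10]{As03}}]\label{th:stone}
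Let $G$ be an absolutely continuous probability measure on $(0,\infty)$, with mean $\bar G$ and a finite exponential moment. Then, for some $\eps>0$, the renewal measure $U=\sum_{n\ge0}G^{*n}$ can be written $U_1+U_2$, where $U_1$ has a bounded density equal to $1/\bar G+O(e^{-\eps t})$, and $U_2$ is a finite measure with $U_2([t,\infty))=O(e^{-\eps t})$. In particular, for $\eps'<\eps$,
\[
\int_{[0,\infty)}e^{\eps'v}\,\big|U-\bar G^{-1}\mathrm{Leb}\big|(\dif v)<\infty .
\]
\end{theorem}

\begin{theorem}[Karamata; {\cite[Section~1.5.6 and Corollary~8.1.7]{BGT}}]\label{th:kara}
Let $X\ge0$ be a random variable, and let $0<\alpha<1$.
\begin{enumerate}
\item Suppose that $\PP(X>n)$ is regularly varying of index $-\alpha$. If $b>\alpha$, then $\EE[(X\wedge n)^b]\sim\frac b{b-\alpha}\,n^b\,\PP(X>n)$. If $b=\alpha$, then $\EE[(X\wedge n)^b]$ is slowly varying.
\item $\PP(X>n)$ is regularly varying of index $-\alpha$ if and only if $1-\EE[e^{-X/n}]$ is.
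\end{enumerate}
\end{theorem}

\begin{thebibliography}{BCGM22}

\bibitem[ANT80]{ANT80} E.~Arjas, E.~Nummelin and R.~L. Tweedie. Semi-Markov processes on a general state space: $\alpha$-theory and quasi-stationarity. \textit{J. Austral. Math. Soc. Ser. A} 30 (1980), 187--200.

\bibitem[Asm03]{As03} S.~Asmussen. \textit{Applied Probability and Queues}, 2nd edition. Springer, 2003.

\bibitem[BCGM22]{BCGM} V.~Bansaye, B.~Cloez, P.~Gabriel and A.~Marguet. A non-conservative Harris ergodic theorem. \textit{J. London Math. Soc.} 106 (2022), 2459--2510.

\bibitem[BGT87]{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels. \textit{Regular Variation}. Cambridge University Press, 1987.

\bibitem[CV20]{CV20} N.~Champagnat and D.~Villemonais. Practical criteria for $R$-positive recurrence of unbounded semigroups. \textit{Electron. Commun. Probab.} 25 (2020).

\bibitem[CF23]{CF} B.~Cloez and C.~Fritsch. Quasi-stationary behavior for a piecewise deterministic Markov model of chemostat: the Crump--Young model. \textit{Ann. H. Lebesgue} 6 (2023), 1371--1427. Statements are quoted from the preprint arXiv:2205.05318.

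\bibitem[CMMS13]{CMMS} P.~Collet, S.~Mart\'inez, S.~M\'el\'eard and J.~San Mart\'in. Stochastic models for a chemostat and long-time behavior. \textit{Adv. Appl. Probab.} 45 (2013), 822--836.

\bibitem[CO79]{CY79} K.~S. Crump and W.-S.~C. O'Young. Some stochastic features of bacterial constant growth apparatus. \textit{Bull. Math. Biol.} 41 (1979), 53--66.

\bibitem[FVZ24]{FVZ} C.~Fritsch, D.~Villemonais and N.~Zalduendo. Quasi-limiting behaviour of the sub-critical multitype bisexual Galton--Watson branching process. arXiv:2406.19559, 2024.

\bibitem[GC77]{GC77} C.~W. Gardiner and S.~Chaturvedi. The Poisson representation. I. A new technique for chemical master equations. \textit{J. Stat. Phys.} 17 (1977), 429--468.

\bibitem[Ken48]{Ke48} D.~G. Kendall. On the generalized ``birth-and-death'' process. \textit{Ann. Math. Statist.} 19 (1948), 1--15.

\bibitem[Li26]{Li26} P.-S. Li. Domains of attraction for quasi-stationary distributions of branching processes in random environments. arXiv:2609.27122, 2026.

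\bibitem[LS00]{LS00} M.~Lladser and J.~San Mart\'in. Domain of attraction of the quasi-stationary distributions for the Ornstein--Uhlenbeck process. \textit{J. Appl. Probab.} 37 (2000), 511--520.

\bibitem[Mai18]{Ma18} P.~Maillard. The $\lambda$-invariant measures of subcritical Bienaym\'e--Galton--Watson processes. \textit{Bernoulli} 24 (2018), 297--315.

\bibitem[Pak95]{Pa95} A.~G. Pakes. Quasi-stationary laws for Markov processes: examples of an always proximate absorbing state. \textit{Adv. Appl. Probab.} 27 (1995), 120--145.

\bibitem[RV68]{RV68} H.~Rubin and D.~Vere-Jones. Domains of attraction for the subcritical Galton--Watson branching process. \textit{J. Appl. Probab.} 5 (1968), 216--219.

\bibitem[Vil25]{Vi25} D.~Villemonais. Quasi-compactness for dominated kernels with application to quasi-stationary distribution theory. arXiv:2510.19573, 2025.

\end{thebibliography}

\end{document}
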